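\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}{Theorem}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NO}{{Newton--Okounkov }}
\newcommand{\Y}{{Y_\bullet}}
\newcommand{\ZZ}{{Z_\bullet}}

\begin{document}

\title{Local positivity of transcendental classes\\ in terms of Newton--Okounkov bodies}
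\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \NO bodies of a big divisor form a complete set of numerical invariants, by a theorem of Jow. Ro\'e on surfaces, and Choi--Park--Won in any dimension, identified the part of this information that is carried by the flags centered at one point. The bodies are now available for every big $(1,1)$-class on a compact K\"ahler manifold.

We extend both theorems to such classes. On a complex projective manifold, the bodies centered at a point $O$ encode exactly the negative components through $O$ of the divisorial Zariski decomposition, and the numbers $\int_V P^{\dim V}$, where $P$ is the positive part and $V$ runs over all subvarieties. This local statement fails without projectivity. We prove a global one on every compact K\"ahler manifold.
\end{abstract}

\section{Introduction}

\paragraph{\NO bodies}
Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK} attach a convex body $\Delta_\Y(D)\subset\R^n$ to a big divisor $D$ and a flag $\Y$ on a projective variety of dimension $n$. Two big divisors have the same bodies for all flags if and only if they are numerically equivalent, by \cite{LM} and Jow's theorem \cite{Jow}. Following the work of K\"uronya--Lozovanu \cite{KL} on local positivity, Ro\'e \cite[Theorem 1]{Roe} found what remains of this on a surface when all flags are centered at one point $O$. The bodies then record the numerical class of the positive part of $D$, and the negative components through $O$. Choi--Park--Won \cite[Theorem A]{CPW} proved the same for $\R$-divisors on complex projective manifolds of any dimension; one of the equivalences was found independently in \cite{BMMS}.

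Deng \cite{Deng} defined the bodies for an arbitrary big class $\alpha\in H^{1,1}(X,\R)$ on a compact K\"ahler manifold, and Darvas--Reboulet--Witt Nystr\"om--Xia--Zhang \cite{DRWXZ} proved that they have the expected volume. We ask what they know about $\alpha$. Both obvious guesses are wrong: the bodies do not determine the cohomology class, and they are not determined by its degrees on curves. The answer is an equivalence relation between these two, given by polynomial equations of all degrees up to $n$.

\paragraph{Flags on bimeromorphic models}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$. A \emph{model} of $X$ is a manifold $\tilde X$ with a projective bimeromorphic morphism $\pi:\tilde X\to X$. A \emph{class} is a real $(1,1)$-class, and a \emph{divisor} is a finite $\Q$-linear combination of irreducible hypersurfaces. Classes and divisors on models are said to be \emph{over} $X$, and they are identified with their pullbacks to higher models. If $E$ is a smooth prime divisor on a model, any class over $X$ restricts to a class over $E$, by way of a smooth strict transform of $E$. In the same way a divisor $F$ over $X$ with $\ord_EF=0$ restricts to a divisor $F|_E$ over $E$.

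A \emph{flag over $X$} is a chain of connected compact submanifolds of a model,
\[
\Y=\{X\overset{\pi}\longleftarrow\tilde X=Y_0\supset Y_1\supset\dots\supset Y_n=\{p\}\},
\]
with $Y_i$ of codimension $i$. As in \cite{Roe}, its \emph{center} is $\pi(p)$, it is \emph{infinitesimal} if $\pi(Y_1)$ is a point, and it is \emph{proper} if $\pi(Y_i)$ has codimension $i$ for all $i$. (Singularities of the $Y_i$ away from $p$ could be allowed, since they can be resolved.) Every point is the center of infinitesimal flags, for instance the linear flags in its exceptional divisor. The valuation $\nu_\Y(F)\in\Q^n$ of a divisor $F$ over $X$ is defined by recursion on the dimension:
\[
\nu_\Y(F)=\bigl(t,\ \nu_{Y_1\supset\dots\supset Y_n}((F-tY_1)|_{Y_1})\bigr),\qquad t=\ord_{Y_1}F.
\]
It is linear in $F$, so it extends to $\R$-divisors.

\begin{Def}\label{def:body}
For a big class $\alpha$ over $X$, let $\cS(\alpha)$ be the set of effective divisors $F$ over $X$ such that $\alpha-F$ is nef. The \emph{\NO body} $\Delta_\Y(\alpha)$ is the closure of $\nu_\Y(\cS(\alpha))$ in $\R^n$.
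\end{Def}

This is the definition of \cite{Deng,DRWXZ}, with each current with analytic singularities replaced by its divisor of poles on a resolution. For the class of a divisor it gives the usual body.

\paragraph{Local numerical equivalence of $(1,1)$-classes}
The invariants seen by the bodies turn out to be the following.

\begin{Def}\label{def:num}
Two classes $\alpha,\alpha'$ on $X$ are \emph{numerically equivalent in all degrees}, written $\alpha\equiv\alpha'$, if
\[
\alpha^k\cdot D_1\cdots D_{n-k}=\alpha'^k\cdot D_1\cdots D_{n-k}
\]
for $1\le k\le n$ and all divisors $D_i$ over $X$.
\end{Def}

When $X$ is projective, this says exactly (lemma \ref{lem:cycles}) that
\begin{equation}\label{eq:subvarieties}
\int_V\alpha^{\dim V}=\int_V\alpha'^{\dim V}\quad\text{for every irreducible subvariety }V\subseteq X.
\end{equation}

For a big class $\alpha$ and a prime divisor $E$ on a model, put $\sigma_E(\alpha)=\inf_{F\in\cS(\alpha)}\ord_EF$. Boucksom's divisorial Zariski decomposition \cite{Bou} is $\alpha=P+N$, where $N=\sum\sigma_E(\alpha)E$, summed over the prime divisors of $X$. Given $O\in X$, we follow \cite{Roe} and write
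\[
\alpha=P+N_O+N_O^c,
\]
where $N_O$ collects the components of $N$ that contain $O$.

\begin{Def}
Two big classes $\alpha=P+N_O+N_O^c$ and $\alpha'=P'+N'_O+N'^c_O$ are \emph{numerically equivalent near $O$} if $P\equiv P'$ in the sense of definition \ref{def:num} and $N_O=N'_O$.
\end{Def}

\paragraph{The main results}
With this definition, Ro\'e's theorem holds for all big classes.

\begin{Teo}\label{teo:main}
Let $X$ be a complex projective manifold of dimension $n\ge2$, let $O\in X$, and let $\alpha,\alpha'\in H^{1,1}(X,\R)$ be big. The following are equivalent:
\begin{enumerate}
\item\label{m:num} $\alpha$ and $\alpha'$ are numerically equivalent near $O$: we have $N_O=N'_O$, and $\int_VP^{\dim V}=\int_VP'^{\dim V}$ for every irreducible subvariety $V\subseteq X$.
\item\label{m:all} $\Delta_\Y(\alpha)=\Delta_\Y(\alpha')$ for every flag with center $O$.
\item\label{m:inf} $\Delta_\Y(\alpha)=\Delta_\Y(\alpha')$ for every infinitesimal flag with center $O$.
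\item\label{m:proper} $\Delta_\Y(\alpha)=\Delta_\Y(\alpha')$ for every proper flag with center $O$.
\end{enumerate}
\end{Teo}

Since \eqref{m:all} contains \eqref{m:inf} and \eqref{m:proper}, three implications need proof:
\[
\eqref{m:num}\Rightarrow\eqref{m:all},\qquad
\eqref{m:inf}\Rightarrow\eqref{m:all},\qquad
\eqref{m:proper}\Rightarrow\eqref{m:num}.
\]

Suppose that $\alpha$ is the class of an $\R$-divisor and that $P\equiv P'$. For $H$ ample, $\eta=P'-P$ satisfies $\eta\cdot H^{n-1}=\eta\cdot P\cdot H^{n-2}=0$, and then $\eta^2\cdot H^{n-2}=(P'^2-P^2)\cdot H^{n-2}=0$. So $P'=P$ by the Hodge index theorem. Thus theorem \ref{teo:main} contains \cite[Theorem A]{CPW} and, after resolving singularities, the complex case of \cite[Theorem 1]{Roe}. It also shows that no transcendental class has the same bodies at $O$ as a divisor.

Transcendental classes behave differently. Let $(X,\theta)$ be a very general principally polarized abelian variety. A big class $\alpha$ is a positive definite hermitian form, and the class of every subvariety is a multiple of a power of $\theta$ \cite{Mat}. Up to constants, the numbers $\alpha^k\cdot\theta^{n-k}$ are the elementary symmetric functions of the eigenvalues of $\alpha$ relative to $\theta$. So two big classes have the same bodies exactly when they have the same eigenvalues. The bodies see $n$ of the $n^2$ parameters, and no value of $\dim V$ between $1$ and $n$ can be omitted from the theorem.

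\paragraph{Non-projective manifolds}
One would like to have theorem \ref{teo:main} on every compact K\"ahler manifold. This is false.

\begin{Pro}\label{pro:fail}
Let $X_0$ be any non-projective compact K\"ahler surface and let $O\in X_0$. On the blowup of $X_0$ at two suitable points other than $O$, there are K\"ahler classes $\alpha\not\equiv\alpha'$ with the same bodies for all flags with center $O$.
\end{Pro}

Projectivity can be dropped if the center is allowed to move. This gives a transcendental version of Jow's theorem.

\begin{Teo}\label{teo:kahler}
Let $\alpha,\alpha'$ be big classes on a compact K\"ahler manifold $X$. The following are equivalent:
\begin{enumerate}
\item\label{k:num} $\alpha\equiv\alpha'$, and there is a divisor $F$ on a model of $X$ such that $\alpha-F$ and $\alpha'-F$ are both K\"ahler on that model.
\item\label{k:sing} $\cS(\alpha)=\cS(\alpha')$.
\item\label{k:all} $\Delta_\Y(\alpha)=\Delta_\Y(\alpha')$ for every flag over $X$.
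\item\label{k:inf} $\Delta_\Y(\alpha)=\Delta_\Y(\alpha')$ for every infinitesimal flag over $X$.
\end{enumerate}
In \eqref{k:num}, the existence of $F$ follows from $\alpha\equiv\alpha'$ if both classes are K\"ahler, or if $X$ is projective, or if $n\le3$.
\end{Teo}

We do not know whether the existence of $F$ is automatic in the remaining cases.

The proofs rest on the volume formula of \cite{DRWXZ} and on the description of the K\"ahler cone by Demailly--P\u{a}un \cite{DP}. Reading intersection numbers from complete intersection flags is Jow's idea, also used in \cite{CPW}. Approximating a flag by infinitesimal ones is Ro\'e's. The auxiliary bodies $\Delta_\Y(\cS)$ below are a special case of Xia's partial Okounkov bodies \cite{Xia,XiaBook}. Xia showed that for a fixed line bundle these determine the singularities of a metric, as measured by multiplier ideals; here the class itself is the unknown. Lifts of flags and slices of bodies are treated in \cite{DRWXZ,XiaBook}, and we give short proofs of the versions we need. Lemma \ref{lem:approx} is a variant of a continuity argument from the intersection theory of nef b-divisors \cite{BFJ,DF}.

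\section{Proofs}

\paragraph{Positivity on models}
We use Hironaka's theorems freely, together with the following results.
\begin{itemize}
\item[(V)] \cite{DRWXZ}. For a big class $\alpha$ and a flag on a compact K\"ahler manifold, $\Delta_\Y(\alpha)$ is a convex body of volume $\vol(\alpha)/n!$. If $\alpha$ is also nef, this volume is $\alpha^n/n!$.
\item[(K1)] \cite{DP}. Call a class $\beta$ on a compact K\"ahler manifold \emph{numerically positive} if $\int_V\beta^{\dim V}>0$ for all irreducible subvarieties $V$. The K\"ahler cone is a connected component of the set of these classes. On a projective manifold it is the whole set.
\item[(K2)] \cite{DP}. A class $\beta$ is nef if and only if $\int_V\beta\cdot\omega^{\dim V-1}\ge0$ for all irreducible subvarieties $V$ of positive dimension and all K\"ahler classes $\omega$.
\item[(N)] The negativity lemma. If $X'\to\tilde X$ is a morphism of models, an $\R$-divisor on $X'$ with effective direct image and nonpositive degree on all contracted curves is effective.
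\end{itemize}

Call $F\in\cS(\alpha)$ a \emph{K\"ahler member} if $\alpha-F$ is K\"ahler on a model carrying $F$. Every big class has one, by Demailly's regularization theorem \cite{Dem}. On any higher model, adding a small effective exceptional divisor to $F$ gives a K\"ahler member again. Taking convex combinations with it and perturbing the coefficients, we see that any effective $\R$-divisor $G$ with $\alpha-G$ nef is a limit of K\"ahler members on a fixed model. In particular, real coefficients may be allowed in definition \ref{def:body}.

This also gives the comparison with \cite{Deng,DRWXZ}. Resolving a positive current in $\alpha$ with analytic singularities produces such a $G$, with the same valuation. Conversely, if $F$ is a K\"ahler member and $\Omega$ is a K\"ahler form in $\alpha-F$, then $\pi_*([F]+\Omega)$ is a K\"ahler current in $\alpha$ with analytic singularities and divisor of poles $F$.

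If $\alpha=P+N$ and $F\in\cS(\alpha)$, then $F\ge N$ by (N). Hence $P$ is big, its negative part is zero, and
\begin{equation}\label{eq:translate}
\Delta_\Y(\alpha)=\Delta_\Y(P)+\nu_\Y(N).
\end{equation}

Any flag $\Y$ has a \emph{lift} $Y'_\bullet$ to arbitrarily high models, that is, a flag with each $Y'_i\to Y_i$ bimeromorphic. To construct it, resolve the strict transform of $Y_1$, then the strict transform of $Y_2$ inside it, and so on. The recursive definition gives $\nu_{Y'_\bullet}=g\,\nu_\Y$ for a lower triangular unipotent matrix $g$. So (V) holds for all big classes and all flags over $X$, on whichever models they lie.

Similarly, let $E$ be a smooth prime divisor on a model $\tilde X$, let $\ZZ$ be a flag over $E$, and put
\begin{equation}\label{eq:EZ}
\nu_{E,\ZZ}(F)=\bigl(t,\ \nu_\ZZ((F-tE)|_E)\bigr),\qquad t=\ord_EF.
\end{equation}
Lift $\ZZ$ to a model obtained from $E$ by blowups with smooth centers, and blow up the same centers in $\tilde X$. This produces a flag over $X$ whose valuation is $\nu_{E,\ZZ}$ up to a matrix $g$ as above. We may therefore treat $(E,\ZZ)$ as a flag over $X$.

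\begin{Lem}\label{lem:cycles}
If $\alpha\equiv\alpha'$, then $\int_V(\alpha-F)^{\dim V}=\int_V(\alpha'-F)^{\dim V}$ for every $\R$-divisor $F$ and every irreducible subvariety $V$ on a model. If $X$ is projective, $\alpha\equiv\alpha'$ is equivalent to \eqref{eq:subvarieties}.
\end{Lem}

\begin{proof}
Let $V$ have codimension $c>0$, and let $G$ be the divisor defined by its ideal on a resolution of the blowup of $V$. The direct image of $G^c$ is a homology class of top dimension on $V$. A computation over a general point of $V$ shows that it is $(-1)^{c-1}[V]$. So the integral is a combination of the numbers in definition \ref{def:num}, as it also is for $c=0$. If $X$ is projective, the direct image of $D_1\cdots D_{n-k}$ is an algebraic $k$-cycle, which gives the converse.
\end{proof}

Two effective divisors $F_1,F_2$ over $X$ have a minimum $M=\min(F_1,F_2)$. It is defined by making the ideal $\mathcal O(-mF_1)+\mathcal O(-mF_2)$ invertible, equal to $\mathcal O(-mM)$, for $m$ divisible. Then $F_i=M+G_i$, where $G_1,G_2$ are effective and have disjoint supports. We say that a class over $X$ is \emph{nef on divisors} if its restriction to every smooth prime divisor on every model is nef.

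\begin{Lem}\label{lem:min}
A big class which is nef on divisors is nef. If $\alpha-F_1$ is nef and $\alpha-F_2$ is nef on divisors, then $\alpha-\min(F_1,F_2)$ is nef.
\end{Lem}

\begin{proof}
Let $\beta$ be a class on $\tilde X$ which is nef on divisors, and let $V\subsetneq\tilde X$ be irreducible of dimension $d>0$. Some smooth prime divisor $E$ on a higher model maps onto $V$. For K\"ahler classes $\omega$ on $\tilde X$ and $\Omega$ on $E$, the number $\int_E\beta\cdot\omega^{d-1}\cdot\Omega^{n-1-d}\ge0$ is a positive multiple of $\int_V\beta\cdot\omega^{d-1}$. So $\beta$ satisfies the inequalities in (K2) for $V\ne\tilde X$. If $\beta$ is big it satisfies them for $V=\tilde X$ too.

For the second claim write $\alpha-M=(\alpha-F_i)+G_i$. The inequality for $V=\tilde X$ follows by taking $i=1$. For any other $V$, take $i$ such that $V$ is not contained in the support of $G_i$.
\end{proof}

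\paragraph{Slices of bodies}
The arguments go by restriction to divisors, so we need a class of bodies that is stable under slicing.

\begin{Def}
A \emph{system} in a big class $\alpha$ on $X$ is a subset $\cS\subset\cS(\alpha)$ such that:
\begin{enumerate}
\item[(a)] $\alpha-F$ is big for some $F\in\cS$;
\item[(b)] $\cS$ is closed under minima and rational convex combinations;
\item[(c)] if $F\in\cS$, $G\in\cS(\alpha)$ and $G\ge F$, then $G\in\cS$.
\end{enumerate}
Its body $\Delta_\Y(\cS)$ is the closure of $\nu_\Y(\cS)$, and $\sigma_E(\cS)=\inf_{F\in\cS}\ord_EF$.
\end{Def}

By lemma \ref{lem:min}, $\cS(\alpha)$ is a system. By (a) and (c), every system has K\"ahler members on arbitrarily high models. If $\Theta$ is a product of $n-k$ nef classes over $X$, the number $(\alpha-F)^k\cdot\Theta$ can only increase when $F\in\cS$ decreases. We put
\[
\langle\cS^k\cdot\Theta\rangle=\sup_{F\in\cS}\,(\alpha-F)^k\cdot\Theta .
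\]
The body $\Delta_\Y(\cS)$ is the closure of the directed union of the bodies $\nu_\Y(F)+\Delta_\Y(\alpha-F)$, for $F\in\cS$ with $\alpha-F$ big. So (V) gives
\begin{equation}\label{eq:vol}
n!\Vol\Delta_\Y(\cS)=\langle\cS^n\rangle .
\end{equation}

\begin{Lem}\label{lem:face}
Let $\beta$ be a K\"ahler class and $\Y$ a flag on the same manifold, and let $E=Y_1$. Then $\Delta_\Y(\beta)$ contains $\{0\}\times\Delta_{Y_1\supset\dots\supset Y_n}(\beta|_E)$.
\end{Lem}

\begin{proof}
We omit the flags from the notation. Let $s>0$ be small and rational. By (N), the members of $\cS(\beta)$ with $\ord_E\ge s$ form the set $sE+\cS(\beta-sE)$. Hence $\Delta(\beta)\cap\{x_1\ge s\}$ has volume $(\beta-sE)^n/n!$. Differentiating, the slice of $\Delta(\beta)$ at $x_1=s$ has volume $(\beta-sE)^{n-1}\cdot E/(n-1)!$. This slice is contained in $\Delta((\beta-sE)|_E)$, which has the same volume by (V), so the two are equal.

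Given a rational $\eps\in(0,1)$, the class $\eps\beta-sE$ is K\"ahler for small $s$. The slice then contains $(1-\eps)\Delta(\beta|_E)$. Let $s$ and then $\eps$ tend to $0$.
\end{proof}

Let $\cS$ be a system in $\alpha$ and $E$ a smooth prime divisor on a model. Let $t$ be a rational number strictly between the infimum and the supremum of $\ord_E$ on $\cS$; these differ by \eqref{eq:vol}. Put $\cS_t=\{F\in\cS\mid\ord_EF=t\}$. By convexity, $\cS_t$ contains K\"ahler members on arbitrarily high models. By (N), $F-tE$ is effective for $F\in\cS_t$. In particular $(\alpha-tE)|_E$ is big. Define
\[
\cS|_{E,t}=\bigl\{G\in\cS((\alpha-tE)|_E)\ \bigm|\ G\ge(F-tE)|_E\text{ for some }F\in\cS_t\bigr\}.
\]
This is a system, because $\cS_t$ is closed under minima and rational convex combinations.

\begin{Lem}\label{lem:slice}
For every flag $\ZZ$ over $E$,
\[
\Delta_{E,\ZZ}(\cS)\cap\{x_1=t\}=\{t\}\times\Delta_\ZZ(\cS|_{E,t}).
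\]
\end{Lem}

\begin{proof}
Write $\nu=\nu_{E,\ZZ}$. By convexity and the choice of $t$, the left side is the closure of $\nu(\cS_t)$. So it lies in the right side, by \eqref{eq:EZ}.

Conversely, let $G\in\cS|_{E,t}$, with $G\ge(F-tE)|_E$ and $F\in\cS_t$. Take a K\"ahler member $F_0\in\cS_t$ on a model that carries $F$ and a lift of the flag. Replacing $F$ and $G$ by $(1-\eps)F+\eps F_0$ and $(1-\eps)G+\eps(F_0-tE)|_E$, we may assume that $\beta=\alpha-F$ is K\"ahler on this model. The divisor $G'=G-(F-tE)|_E$ lies in $\cS(\beta|_E)$. By lemma \ref{lem:face} and (c),
\[
(t,\nu_\ZZ(G))=\nu(F)+(0,\nu_\ZZ(G'))\in\nu(F)+\Delta_{E,\ZZ}(\beta)\subset\Delta_{E,\ZZ}(\cS).\qedhere
\]
\end{proof}

The next lemma will let us compare two systems with the same numbers $\sigma_E$.

\begin{Lem}\label{lem:approx}
Let $\cS$ be a system, and let $\gamma$ be a class such that $\gamma-F$ is nef for all $F\in\cS$. Let $G$ be a divisor over $X$ such that $\gamma-G$ is nef and $\ord_EG\ge\sigma_E(\cS)$ for all prime divisors $E$ on all models. Then, for every product $\Theta$ of $n-k$ nef classes,
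\[
(\gamma-G)^k\cdot\Theta\le\sup_{F\in\cS}\,(\gamma-F)^k\cdot\Theta.
\]
\end{Lem}

\begin{proof}
Let $C$ be a product of $n-1$ nef classes, and let $X'$ be a model carrying these classes and $G$. The number $F\cdot C$ depends only on the orders of $F$ along the prime divisors of $X'$. Fix $F_0\in\cS$; only finitely many of these orders are nonzero for $F_0$. Taking a minimum of finitely many members, we find for each $\delta>0$ a member $F\le F_0$ with $\ord_EF\le\ord_EG+\delta$ for all $E\subset X'$. So for each $\eps>0$ there is $F\in\cS$ with
\[
(\gamma-F)\cdot C\ge(\gamma-G)\cdot C-\eps.
\]
Use this $k$ times, to replace the factors $\gamma-G$ one at a time. We get $F_1,\dots,F_k\in\cS$ with $(\gamma-F_1)\cdots(\gamma-F_k)\cdot\Theta\ge(\gamma-G)^k\cdot\Theta-k\eps$. Finally replace each $F_i$ by the minimum of all of them.
\end{proof}

\paragraph{From local numerical equivalence to equal bodies}
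We prove $\eqref{m:num}\Rightarrow\eqref{m:all}$ in theorem \ref{teo:main}, and $\eqref{k:num}\Rightarrow\eqref{k:sing}\Rightarrow\eqref{k:all}$ in theorem \ref{teo:kahler}.

\begin{Lem}\label{lem:transport}
Let $\alpha\equiv\alpha'$ be big classes. Assume that $\alpha-F_0$ and $\alpha'-F_0$ are both K\"ahler for some divisor $F_0$ on a model. Then $\cS(\alpha)=\cS(\alpha')$. If $X$ is projective, such an $F_0$ always exists.
\end{Lem}

\begin{proof}
Let $F\in\cS(\alpha)$. After adding a small exceptional divisor to $F_0$, we may assume that the model carries $F$. Put $F_s=(1-s)F_0+sF$. For $0\le s<1$ the class $\alpha-F_s$ is K\"ahler, so $\alpha'-F_s$ is numerically positive by lemma \ref{lem:cycles}. It is K\"ahler for $s=0$, hence for all $s<1$ by (K1). So $F\in\cS(\alpha')$, and the other inclusion is symmetric.

If $X$ is projective, any K\"ahler member of $\cS(\alpha)$ serves as $F_0$, again by lemma \ref{lem:cycles} and (K1).
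\end{proof}

The bodies depend only on the set $\cS(\alpha)$, so this settles the two implications in theorem \ref{teo:kahler}. For theorem \ref{teo:main}, apply the lemma to $P$ and $P'$ and use \eqref{eq:translate}, noting that $\nu_\Y(N)=\nu_\Y(N_O)$ for a flag with center $O$.

\paragraph{From infinitesimal bodies to all bodies}
The following lemma gives $\eqref{m:inf}\Rightarrow\eqref{m:all}$ in theorem \ref{teo:main} and $\eqref{k:inf}\Rightarrow\eqref{k:all}$ in theorem \ref{teo:kahler}.

\begin{Lem}
If two big classes $\alpha,\alpha'$ on a compact K\"ahler manifold have the same bodies for all infinitesimal flags with center $O$, they have the same bodies for all flags with center $O$.
\end{Lem}

\begin{proof}
Let $\Y$ be a flag on $\tilde X$ with center $O$. Choose coordinates at $p$ with $Y_i=\{z_1=\dots=z_i=0\}$. A nonzero coherent ideal $\fa$ on $\tilde X$ defines a divisor $\dv\fa$ over $X$. Its value $a=\nu_\Y(\dv\fa)$ is the lexicographically least exponent occurring in the power series of the elements of $\fa_p$.

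Put $w_j=(j^{n-1},\dots,j,1)$. Choose a smooth projective toric modification of $\C^n$ which is an isomorphism away from the origin, and whose fan contains the ray of $w_j$. It defines a model of $\tilde X$. Let $g_j\in GL_n(\Z)$ have as rows the generators of a maximal cone, with first row $w_j$. The corresponding toric strata form an infinitesimal flag $Y^{(j)}_\bullet$ with center $O$. If $j>a_1+\dots+a_n$, then $w_j\cdot b>w_j\cdot a$ for every exponent $b$ lexicographically larger than $a$. Hence $\nu_{Y^{(j)}_\bullet}(\dv\fa)=g_ja$.

Every divisor $F$ on a model of $\tilde X$ is a difference of two effective divisors that are relatively anti-ample, so it is a rational combination of divisors $\dv\fa$. Therefore
\[
\nu_{Y^{(j)}_\bullet}(F)=g_j\,\nu_\Y(F)\quad\text{for all large }j.
\]
Thus any finite subset of $\nu_\Y(\cS(\alpha)\cup\cS(\alpha'))$ lies in the convex body $g_j^{-1}\Delta_{Y^{(j)}_\bullet}(\alpha)=g_j^{-1}\Delta_{Y^{(j)}_\bullet}(\alpha')$ for large $j$. By (V) this body has the same volume as $\Delta_\Y(\alpha)$ and as $\Delta_\Y(\alpha')$. So the convex hull of $\Delta_\Y(\alpha)\cup\Delta_\Y(\alpha')$ has no larger volume than either of them, and they are equal.
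\end{proof}

\paragraph{From proper bodies to local numerical equivalence}
We prove $\eqref{m:proper}\Rightarrow\eqref{m:num}$ in theorem \ref{teo:main}. In this paragraph $X$ is projective, and $\alpha,\alpha'$ have the same bodies for all proper flags with center $O$.

Let $E\subset X$ be a prime divisor through $O$. Make its strict transform smooth, and cut it by general very ample divisors through a point over $O$. This gives a proper flag, and $\sigma_E(\alpha)$ is the minimum of $x_1$ on the corresponding body. Hence $N_O=N'_O$. By \eqref{eq:translate} we may now replace $\alpha,\alpha'$ by their positive parts. So we assume $N=N'=0$, and we must show $\alpha\equiv\alpha'$. Write $\cS=\cS(\alpha)$ and $\cS'=\cS(\alpha')$.

\begin{Lem}\label{lem:positive}
Let $\tilde X$ be a model dominating the blowup of $O$, let $1\le k\le n$, and let $H_1,\dots,H_{n-k}$ be very ample on $\tilde X$. Then
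\[
\langle\cS^k\cdot H_1\cdots H_{n-k}\rangle=\langle\cS'^k\cdot H_1\cdots H_{n-k}\rangle.
\]
\end{Lem}

\begin{proof}
For $k=n$ this is \eqref{eq:vol}, so let $k<n$. Let $F\in\cS$ be such that $\beta=\alpha-F$ is K\"ahler on a model $X'$ above $\tilde X$. By symmetry and the density of such members, it suffices to show
\begin{equation}\label{eq:goal}
\beta^k\cdot H_1\cdots H_{n-k}\le\langle\cS'^k\cdot H_1\cdots H_{n-k}\rangle.
\end{equation}

Complete the list to very ample divisors $H_1,\dots,H_{n-1}$ on $\tilde X$. The fiber of $\tilde X$ over $O$ contains a divisor, so there is a point $p\in X'$ over $O$ near which $X'\to\tilde X$ is an isomorphism. Choose general members through $p$ of the pullbacks of the systems $|H_i|$, and let $Y_i\subset X'$ be the intersection of the first $i$ of them. Each $Y_i$ is smooth by Bertini's theorem. For $i<n$ it is connected, being a nef and big divisor in $Y_{i-1}$. For $A$ ample on $X$ we have $A^{n-i}\cdot Y_i>0$. So, with $Y_n=\{p\}$, we obtain a proper flag with center $O$.

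Consider the slices of $\Delta=\Delta_\Y(\alpha)=\Delta_\Y(\alpha')$ obtained by fixing the first $n-k$ coordinates. The body $\Delta$ contains $\nu_\Y(F)+\Delta_\Y(\beta)$. By repeated use of lemma \ref{lem:face}, one slice contains a translate of the body of $\beta|_{Y_{n-k}}$. The volume of that slice, multiplied by $k!$, is at least the left side of \eqref{eq:goal}.

Now we bound all slices from above. Let $E=Y_1$, and let $G\in\cS'|_{E,t}$ satisfy $G\ge(F'-tE)|_E$ with $F'\in\cS'_t$. Let $E'$ be the strict transform of $E$ on a model carrying $F'$. Since $E'\le E$ and $E$ has the class of $H_1$,
\begin{align*}
((\alpha'-tE)|_E-G)^k\cdot H_2\cdots H_{n-k}
&\le(\alpha'-F')^k\cdot E'\cdot H_2\cdots H_{n-k}\\
&\le(\alpha'-F')^k\cdot H_1\cdot H_2\cdots H_{n-k}.
\end{align*}
Thus $\langle(\cS'|_{E,t})^k\cdot H_2\cdots H_{n-k}\rangle\le\langle\cS'^k\cdot H_1\cdots H_{n-k}\rangle$. This argument applies to any system, so we can repeat it along $Y_2,\dots,Y_{n-k}$. By lemma \ref{lem:slice} and \eqref{eq:vol}, the right side of \eqref{eq:goal} bounds $k!$ times the volume of the slice over any rational interior point of the projection of $\Delta$ to $\R^{n-k}$. The $k$-th root of the volume of the slices is concave, by the Brunn--Minkowski inequality. So the bound holds for all slices, and \eqref{eq:goal} follows.
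\end{proof}

The numbers in lemma \ref{lem:positive} differ from the products $\alpha^k\cdot H_1\cdots H_{n-k}$ by contributions of the base loci, which need not be resolved on any model. The next two lemmas show that these contributions are the same for $\alpha$ and $\alpha'$.

\begin{Lem}\label{lem:sigma}
For every prime divisor $E$ on every model, $\sigma_E(\alpha)=\sigma_E(\alpha')$.
\end{Lem}

\begin{proof}
Let $\tilde X$ be as in lemma \ref{lem:positive}, and let $\tilde N,\tilde N'$ be the negative parts of $\alpha,\alpha'$ on $\tilde X$. They are exceptional over $X$, because $N=N'=0$. As $\cS$ is closed under minima,
\[
\langle\cS\cdot H_1\cdots H_{n-1}\rangle=(\alpha-\tilde N)\cdot H_1\cdots H_{n-1},
\]
and likewise for $\alpha'$. The products $H_1\cdots H_{n-1}$ span the space of curve classes, by the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes. By lemma \ref{lem:positive}, $\tilde N-\tilde N'$ therefore has the same degree as $\alpha-\alpha'$ on every curve. This degree is zero on contracted curves, so $\tilde N=\tilde N'$ by (N).
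\end{proof}

\begin{Lem}
We have $\alpha\equiv\alpha'$.
\end{Lem}

\begin{proof}
We prove the equalities in definition \ref{def:num} by induction on $k$, the case $k=0$ being trivial. By multilinearity it suffices to treat a product $\Theta=H_1\cdots H_{n-k}$ as in lemma \ref{lem:positive}. By the induction hypothesis, every divisor $F'$ over $X$ satisfies
\begin{equation}\label{eq:constant}
(\alpha'-F')^k\cdot\Theta-(\alpha-F')^k\cdot\Theta=(\alpha'^k-\alpha^k)\cdot\Theta.
\end{equation}
Choose a K\"ahler class $\gamma$ on $X$ such that $\theta=\gamma-\alpha$ and $\gamma-\alpha'$ are K\"ahler. Then $\gamma-F$ is nef for all $F\in\cS\cup\cS'$, and
\[
(\alpha-F)^k\cdot\Theta=\sum_{j=0}^k(-1)^{k-j}\binom kj(\gamma-F)^j\cdot\theta^{k-j}\cdot\Theta.
\]
Regard $\cS$ and $\cS'$ as sets directed by decreasing $F$. On each of them, every product $(\gamma-F)^j\cdot\theta^{k-j}\cdot\Theta$ is nondecreasing and bounded by $\gamma^j\cdot\theta^{k-j}\cdot\Theta$. Its limits along $\cS$ and along $\cS'$ agree, by lemmas \ref{lem:approx} and \ref{lem:sigma}. Hence
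\[
\lim_{F'\in\cS'}(\alpha-F')^k\cdot\Theta=\lim_{F\in\cS}(\alpha-F)^k\cdot\Theta=\langle\cS^k\cdot\Theta\rangle.
\]
So along $\cS'$ the left side of \eqref{eq:constant} tends to $\langle\cS'^k\cdot\Theta\rangle-\langle\cS^k\cdot\Theta\rangle$, which is zero by lemma \ref{lem:positive}.
\end{proof}

This completes the proof of theorem \ref{teo:main}.

\paragraph{From all bodies to numerical equivalence on K\"ahler manifolds}
Now $X$ is any compact K\"ahler manifold, and we prove $\eqref{k:all}\Rightarrow\eqref{k:num}$ in theorem \ref{teo:kahler}. There may be no ample divisors, so we slice along every divisor of every model instead. The divisor $F$ required in \eqref{k:num} will come from the following lemma.

\begin{Lem}\label{lem:common}
Let $\cS,\cS'$ be systems in $\alpha,\alpha'$. Assume that $\alpha-F$ and $\alpha'-F$ are nef on divisors for all $F\in\cS\cup\cS'$. Then $\alpha-F_0$ and $\alpha'-F_0$ are both K\"ahler for some divisor $F_0$ on a model.
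\end{Lem}

\begin{proof}
Choose $F\in\cS$ and $F'\in\cS'$ with $\alpha-F$ and $\alpha'-F'$ big, and put $M=\min(F,F')$. Then $\alpha-M$ and $\alpha'-M$ are big, and they are nef by lemma \ref{lem:min}. Choose K\"ahler members $G\in\cS$ and $G'\in\cS'$ on a single model carrying $M$. For a small rational $\eps>0$, put
\[
M_1=(1-\eps)M+\eps G,\qquad M_2=(1-\eps)M+\eps G'.
\]
The classes $\alpha-M_1$ and $\alpha'-M_2$ are K\"ahler. The classes $\alpha-M_2$ and $\alpha'-M_1$ are big and nef on divisors, hence nef by lemma \ref{lem:min}. Take $F_0=(M_1+M_2)/2$.
\end{proof}

\begin{Lem}\label{lem:induction}
Let $\cS,\cS'$ be systems in $\alpha,\alpha'$ with $\Delta_\Y(\cS)=\Delta_\Y(\cS')$ for all flags over $X$. Then $\alpha,\alpha'$ satisfy condition \eqref{k:num} of theorem \ref{teo:kahler}.
\end{Lem}

\begin{proof}
We use induction on $n$; for $n=0$ there is nothing to prove. Let $E$ be a smooth prime divisor on a model. Projecting the bodies for a flag $(E,\ZZ)$ to the first axis, we see that $\ord_E(\cS)$ and $\ord_E(\cS')$ have the same closure. It is an interval $I_E$ of positive length. In particular
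\begin{equation}\label{eq:sigma}
\sigma_E(\cS)=\sigma_E(\cS').
\end{equation}
Let $t$ be a rational interior point of $I_E$. By lemma \ref{lem:slice}, the systems $\cS|_{E,t}$ and $\cS'|_{E,t}$ have the same bodies for all flags over $E$. The induction hypothesis and lemma \ref{lem:transport} give
\begin{equation}\label{eq:onE}
(\alpha-tE)|_E\equiv(\alpha'-tE)|_E,\qquad \cS((\alpha-tE)|_E)=\cS((\alpha'-tE)|_E).
\end{equation}

We first prove the equalities in definition \ref{def:num} for $k<n$. On a suitable model all components of the $D_i$ are smooth. By multilinearity it suffices to treat $\alpha^k\cdot E^j\cdot E_1\cdots E_l$, where $j\ge1$ and the $E_i$ are prime divisors other than $E$. Up to a nonzero constant, this is the coefficient of $t^{j-1}$ in the polynomial
\[
\bigl((\alpha-tE)|_E\bigr)^{k+j-1}\cdot E_1|_E\cdots E_l|_E .
\]
By \eqref{eq:onE}, this polynomial agrees with the one for $\alpha'$ at infinitely many $t$. So their coefficients agree. As a consequence, every divisor $M$ over $X$ satisfies
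\begin{equation}\label{eq:top}
(\alpha'-M)^n-(\alpha-M)^n=\alpha'^n-\alpha^n.
\end{equation}

Next, let $F\in\cS$ and $t=\ord_EF$. If $t$ is interior to $I_E$, then $(F-tE)|_E$ belongs to both sets in \eqref{eq:onE}, so $(\alpha'-F)|_E$ is nef. If $t$ is an endpoint, the same follows by taking convex combinations and passing to the limit. Thus $\alpha'-F$ is nef on divisors. By symmetry, so is $\alpha-F'$ for $F'\in\cS'$. Lemma \ref{lem:common} now provides the divisor required in \eqref{k:num}.

It remains to show $\alpha^n=\alpha'^n$. Let $F\in\cS$, $F'\in\cS'$ and $M=\min(F,F')$. By lemma \ref{lem:min}, both $\alpha-M$ and $\alpha'-M$ are nef. By \eqref{eq:sigma} and lemma \ref{lem:approx},
\[
(\alpha-F)^n\le(\alpha-M)^n\le\langle\cS^n\rangle,\qquad
(\alpha'-F')^n\le(\alpha'-M)^n\le\langle\cS'^n\rangle.
\]
So we can choose $F$ and $F'$ to make the left side of \eqref{eq:top} arbitrarily close to $\langle\cS'^n\rangle-\langle\cS^n\rangle$. This difference is zero by \eqref{eq:vol}.
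\end{proof}

Applying lemma \ref{lem:induction} to $\cS(\alpha)$ and $\cS(\alpha')$ completes the proof of the equivalences in theorem \ref{teo:kahler}.

For the last assertion of the theorem, let $\alpha\equiv\alpha'$ be big. If both classes are K\"ahler, take $F=0$. If $X$ is projective, use lemma \ref{lem:transport}. Suppose that $n\le3$. By lemma \ref{lem:common} and symmetry, it suffices to show that $(\alpha'-F)|_E$ is nef for all $F\in\cS(\alpha)$ and all smooth prime divisors $E$. By density we may assume that $F$ is a K\"ahler member on a model which contains $E$, and on which $\cS(\alpha')$ has a K\"ahler member $F'$. Then $(\alpha'-F)|_E$ is numerically positive by lemma \ref{lem:cycles}.

If $E$ is projective, this class is K\"ahler by (K1). Otherwise $E$ is a non-projective surface, so the rational class $(F-F')|_E$ has nonpositive square \cite[Chapter IV]{BHPV}. The self-intersection is then concave along the segment from the K\"ahler class $(\alpha'-F')|_E$ to $(\alpha'-F)|_E$. Hence the whole segment is numerically positive, and it consists of K\"ahler classes by (K1). This proves theorem \ref{teo:kahler}.

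\paragraph{Failure of the local statement without projectivity}
We end with the proof of proposition \ref{pro:fail}.

\begin{proof}
Either $X_0$ has finitely many curves, or all its curves lie in the fibers of an elliptic fibration \cite[Chapters IV and VI]{BHPV}. So the union $\Gamma$ of $O$ and of all connected curves through $O$ is a proper analytic subset. Every irreducible curve is contained in $\Gamma$ or disjoint from it. Blow up two points outside $\Gamma$, with exceptional curves $E_1,E_2$. For a K\"ahler class $\omega$ on $X_0$ and small $a>b>0$, the classes
\[
\alpha=\omega-aE_1-bE_2,\qquad\alpha'=\omega-bE_1-aE_2
\]
are K\"ahler. They have different degrees on $E_1$, so $\alpha\not\equiv\alpha'$.

Let $F\in\cS(\alpha)$, and let $F_\Gamma$ be the part of $F$ lying over $\Gamma$. Put $\beta=\alpha-F_\Gamma$ and $\beta'=\alpha'-F_\Gamma$. On a curve over $\Gamma$, both have the same degree as $\alpha-F$. On any other curve they have the same degrees as $\alpha$ and $\alpha'$ respectively. So both are nonnegative on all curves. The class $\beta$ is the sum of a nef class and an effective divisor, so it is nef by (K2). Hence $\beta'^2=\beta^2\ge0$ and $\beta'\cdot\omega=\beta\cdot\omega\ge0$. By the Hodge index theorem $\beta'$ meets every K\"ahler class nonnegatively, and it is nef by (K2).

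Thus $F_\Gamma\in\cS(\alpha')$. For a flag with center $O$ we have $\nu_\Y(F)=\nu_\Y(F_\Gamma)$, so $\Delta_\Y(\alpha)\subset\Delta_\Y(\alpha')$. The opposite inclusion follows by symmetry.
\end{proof}

\end{document}
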